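\documentclass[11pt,reqno]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the Grynkiewicz--Serra Theorem\\
on Planar Sets with Small Sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $s\geq 2$ be an integer, and let $A,\,B\subseteq\R^2$ be finite sets such
that, in every direction, at least $s$ parallel lines are needed to cover one of
them. Grynkiewicz and Serra proved that:

(a) $|A+B|\geq (2-\frac1s)(|A|+|B|)-2s+1$ when $||A|-|B||\leq s$ and
$|A|+|B|\geq 4s^2-6s+3$;

(b) $|A+B|\geq |A|+(3-\frac2s)|B|-s$ when $|A|\geq |B|+s$ and
$|B|\geq 2s^2-\frac72s+\frac32$.

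\noindent We give a short proof of both statements, with the same constants. Each
set is replaced by its set of standard monomials for a degree ordering, and
parallel lines are recovered from curves of low degree by B\'ezout's Theorem.
The proof needs no induction on $s$, no analysis of convex hulls and no
$3k-4$ type theorem.
\end{abstract}

\section{Introduction}

For finite, nonempty $A,\,B\subseteq\R^2$, write
$A+B=\{a+b\mid a\in A,\,b\in B\}$. Let $h_1(A,B)$ be the least $t$ for which
there is a line $\ell$ such that each of $A$ and $B$ is covered by at most $t$
translates of $\ell$.

The planar case of Freiman's $2^d$--Theorem \cite{F,Bi} says that a large set
with $|A+A|<c|A|$, where $c<4$, lies on a number of parallel lines bounded in
terms of $c$. Other proofs were given by Fishburn \cite{Fi} and Stanchescu
\cite{S}. Stanchescu found the best bound for the number of lines, assuming that
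$|A|$ is at least cubic in that number. Grynkiewicz and Serra \cite{GS} reduced
this requirement to the exact quadratic one and allowed distinct summands. Their
main result (Theorem 1.1 of the arXiv version) is the theorem that we prove here.

\begin{thm}[Grynkiewicz and Serra]\label{main}
Let $A,\,B\subseteq\R^2$ be finite and let $s\geq2$ be an integer. Then
$h_1(A,B)<s$ in each of the following situations.

{\rm (i)} $||A|-|B||\leq s$, $|A|+|B|\geq 4s^2-6s+3$ and
\begin{equation}\label{hyp1}
|A+B|<\Big(2-\frac1s\Big)(|A|+|B|)-2s+1.
\end{equation}

{\rm (ii)} $|A|\geq|B|+s$, $|B|\geq 2s^2-\frac72s+\frac32$ and
\begin{equation}\label{hyp2}
|A+B|<|A|+\Big(3-\frac2s\Big)|B|-s.
\end{equation}
\end{thm}

Let $\N=\{0,1,2,\ldots\}$, and let
$$T_d=\{(i,j)\in\N^2\mid i+j<d\},\qquad |T_d|=\tfrac12d(d+1).$$
As observed in \cite{GS}, the pair $A=B=T_{2s-2}$ has $|A|+|B|=4s^2-6s+2$ and
$h_1(A,B)=2s-2$, and it satisfies (\ref{hyp1}) for $s\geq3$. So the size
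condition in (i) cannot be relaxed for these $s$.

The proof in \cite{GS} is a joint induction on $s$ with a second theorem, about
sets having no $s$ collinear points. That theorem rests on a long case analysis
of the two convex hulls and on the Lev--Smeliansky Theorem \cite{LS}. Sets that do
have $s$ collinear points are compressed and treated by a further case analysis,
with a separate lemma for $|A|+|B|\leq4s^2-5s-1$. We know of no other proof with
these constants. Later work has found the cases of equality in the basic
estimate (\ref{average}) below \cite{FGSS}, extended that estimate to several
summands \cite{LJM}, and obtained bounds in all dimensions with unspecified
constants \cite{HKT}.

Our proof uses a different kind of compression. A finite set $X$ is replaced by
a set $S(X)\subseteq\N^2$ of the same size, and this does not enlarge sumsets. If
$m$ is the least degree of a curve through $X$ then, in suitable coordinates,
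$S(X)$ has exactly $m$ rows and contains $T_m$. Thus the extremal triangle is
built into the construction, and a count settles the case in which $A$ or $B$
lies on no curve of degree less than $s$. In the remaining case, a second count
puts $A+B$ on a curve of low degree, and B\'ezout's Theorem then gives parallel
lines containing many points of $A$ and of $B$. Section 2 contains the estimates,
and Section 3 the proof of Theorem \ref{main}.

Several ingredients are not new, although we prove them all. The bounds of Lemma
\ref{rows} occur in \cite{GS}, the first going back to Freiman \cite{F} when
$A=B$. The calculation in Lemma \ref{gap} and the deduction of (ii) from (i) also
follow \cite{GS}. Lemma \ref{standard} consists of standard facts about
Gr\"obner bases together with the inclusion $S(A)+S(B)\subseteq S(A+B)$, whose
proof is a two-variable form of the Alon--Nathanson--Ruzsa proof of the
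Cauchy--Davenport Theorem \cite{ANR}. We claim no novelty for this inclusion; see
Gundlach \cite{Gu} for standard monomials of sets of lattice points, and Luo
\cite{Lu} for a closely related approach to sumsets. Our contribution is the use
of these tools to prove Theorem \ref{main}.

Only two results will be quoted, both classical. For the second, see
\cite[Chapter 5]{Fu}; coprime real polynomials remain coprime over $\mathbb C$.

\begin{theirtheorem}\label{line}
If $X,\,Y\subseteq\R$ are finite and nonempty, then $|X+Y|\geq|X|+|Y|-1$.
\end{theirtheorem}

\begin{theirtheorem}[B\'ezout's Theorem]\label{bezout}
Two nonzero coprime polynomials $f,\,h\in\R[x,y]$ have at most
$(\deg f)(\deg h)$ common zeros in $\R^2$.
\end{theirtheorem}

\section{Lower Bound Estimates via Rows and Standard Monomials}

From now on, $A,\,B\subseteq\R^2$ are finite and nonempty, and
$$k=|A|+|B|,\qquad \delta(A,B)=2k-|A+B|.$$
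In this notation, (\ref{hyp1}) reads
\begin{equation}\label{hypdelta}
\delta(A,B)>\frac ks+2s-1.
\end{equation}

\subsection{Rows}

Fix a direction. The \emph{rows} of a finite set are its nonempty intersections
with the lines in that direction, numbered in the order in which these lines
occur. In this subsection, $A$ has rows $A_1,\ldots,A_m$ of sizes
$a_1,\ldots,a_m$, and $B$ has rows $B_1,\ldots,B_n$ of sizes $b_1,\ldots,b_n$. The
average row sizes are $p=|A|/m$ and $q=|B|/n$.

\begin{lem}\label{rows}
We have
\begin{align}
|A+B|&\geq k-1+(n-1)(p-1)+(m-1)(q-1),\label{average}\\
|A+B|&\geq k-1+(n-1)(a_i-1)+(i-1)(b_1-1)\qquad(1\leq i\leq m).\label{cross}
\end{align}
\end{lem}

\begin{proof}
Consider a walk from $(1,1)$ to $(m,n)$ that raises one coordinate by $1$ at each
step. For the $m+n-1$ positions $(i,j)$ visited, the sets $A_i+B_j$ lie on distinct
parallel lines, and $|A_i+B_j|\geq a_i+b_j-1$ by Theorem \ref{line}. Let $x_i+1$ be
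the number of positions with first coordinate $i$, and let $y_j+1$ be the number
with second coordinate $j$. Then $\sum x_i=n-1$ and $\sum y_j=m-1$, whence
\begin{align*}
|A+B|&\geq\sum_i(x_i+1)a_i+\sum_j(y_j+1)b_j-(m+n-1)\\
&=k-1+\sum_ix_i(a_i-1)+\sum_jy_j(b_j-1).
\end{align*}
The walk through $(i,1)$ and $(i,n)$ has $x_i=n-1$ and $y_1\geq i-1$, which gives
(\ref{cross}). For (\ref{average}), average over all walks. They correspond
bijectively to the solutions of $x_1+\cdots+x_m=n-1$ in $\N$, so by symmetry each
$x_i$ has mean $(n-1)/m$. Likewise each $y_j$ has mean $(m-1)/n$.
\end{proof}

Since $k=mp+nq$, inequality (\ref{average}) can be rewritten as
$$\delta(A,B)\leq 2p+2m-2+(m-n-1)(p-q-1).$$
In particular,
\begin{equation}\label{defect}
\delta(A,B)\leq
\begin{cases}
k/m+2m-1&\text{if } m=n,\\
2p+2m-2&\text{if } m>n\text{ and }p\leq q+1.
\end{cases}
\end{equation}
The next lemma shows that, under (\ref{hypdelta}), the larger of the two numbers
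of rows is either less than $s$ or greater than $k/(2s)$.

\begin{lem}\label{gap}
Suppose that $||A|-|B||\leq s$, that (\ref{hypdelta}) holds, and that
$m\geq\max\{n,s\}$. Then $k<2sm$. If $m>n$, then also $|A|<sm$ and
$\delta(A,B)<2s+2m-2$.
\end{lem}

\begin{proof}
We have $p\leq(|B|+s)/m\leq q+1$, so (\ref{defect}) applies. As
$2p\leq(k+s)/m\leq k/m+1$, it gives $\delta(A,B)\leq k/m+2m-1$ in both cases.
Together with (\ref{hypdelta}), this yields $(m-s)(2sm-k)>0$, whence $k<2sm$.

If $m>n$, then (\ref{defect}), (\ref{hypdelta}) and $k\geq2|A|-s$ give
$$\frac{2|A|}{m}+2m-2\geq\delta(A,B)>\frac{2|A|}{s}+2s-2.$$
Hence $(m-s)(sm-|A|)>0$. So $|A|<sm$, and the left side above is less than
$2s+2m-2$.
\end{proof}

\subsection{Standard Monomials}

For $z=(x,y)$ and $u=(u_1,u_2)\in\N^2$, write $z^u=x^{u_1}y^{u_2}$. Order the
monomials by degree, and those of equal degree by the exponent of $y$:
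$$1\prec x\prec y\prec x^2\prec xy\prec y^2\prec\cdots.$$
We use the same symbol for the resulting order on $\N^2$. Note that $u\prec v$
implies $u+t\prec v+t$ for all $t\in\N^2$.

Let $X\subseteq\R^2$ be finite and nonempty. Define $S(X)$ to be the set of those
$u\in\N^2$ for which $z^u$, as a function on $X$, is not a linear combination of
earlier monomials. Equivalently, $z^u$ is not the leading monomial of any
polynomial vanishing on $X$. Let $\alpha(X)\geq1$ be the least degree of a nonzero
polynomial vanishing on $X$.

\begin{lem}\label{standard}
{\rm (a)} $|S(X)|=|X|$ and $T_{\alpha(X)}\subseteq S(X)$.

{\rm (b)} Let $m=\alpha(X)$. If $y^m$ occurs in a polynomial of degree $m$ vanishing
on $X$, then $S(X)$ has exactly $m$ horizontal rows, at heights $0,\ldots,m-1$.

{\rm (c)} $S(A)+S(B)\subseteq S(A+B)$.
\end{lem}

\begin{proof}
(a) The monomials span the space of all functions on $X$, so those with exponent
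in $S(X)$ form a basis of it. A polynomial with leading monomial $z^u$ has degree
$u_1+u_2$, which gives the inclusion.

(b) The polynomial has leading monomial $y^m$, so its multiples exclude from
$S(X)$ every $u$ with $u_2\geq m$. All lower heights occur, by (a).

(c) Let $u\in S(A)$ and $v\in S(B)$. By linear algebra, there are weights
$\lambda:A\to\R$ with $\sum_a\lambda(a)a^u=1$ and $\sum_a\lambda(a)a^{u'}=0$ for
all $u'\prec u$. Choose $\mu:B\to\R$ in the same way for $v$. Suppose that $f$
vanishes on $A+B$ and has leading monomial $z^{u+v}$. By the Binomial Theorem, the
coefficient $c$ of $z^uw^v$ in $f(z+w)$ is nonzero. Every other monomial
$z^{u'}w^{v'}$ of $f(z+w)$ has $u'+v'\preceq u+v$, and hence $u'\prec u$ or
$v'\prec v$. Therefore
$$0=\sum_{a\in A}\sum_{b\in B}\lambda(a)\mu(b)f(a+b)=c,$$
a contradiction.
\end{proof}

\section{Planar Sets with Small Sumset}

We begin with the lemma that passes from curves to parallel lines.

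\begin{lem}\label{lines}
Let $m=\alpha(A)$, $n=\alpha(B)$ and $d=\alpha(A+B)$. If $d<|A|/m$ and $d<|B|/n$,
then there are parallel lines $\ell$ and $\ell'$, possibly equal, with
$|A\cap\ell|\geq|A|/m$ and $|B\cap\ell'|\geq|B|/n$.
\end{lem}

\begin{proof}
Let $g$ and $f$ be polynomials of degrees $m$ and $d$ vanishing on $A$ and $A+B$,
respectively. By the pigeonhole principle, some irreducible factor $h\in\R[x,y]$
of $g$ vanishes at $(|A|/m)\deg h$ or more points of $A$. For each $b\in B$, the
polynomial $f(z+b)$ also vanishes at these points. There are more than $d\deg h$
of them, so Theorem \ref{bezout} shows that $h(z)$ divides $f(z+b)$. That is,
$h(z-b)$ divides $f(z)$.

The translates $h(z-b)$ are irreducible and have the same homogeneous part of top
degree, so two of them are proportional only if they are equal. Hence at most $d$
distinct polynomials occur among the $h(z-b)$, $b\in B$. As $|B|>d$, we have
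$h(z+w)=h(z)$ for some $w\neq0$. If $a$ is a zero of $h$, then $h$ vanishes at
$a+tw$ for all integers $t$, and thus on the whole line $\ell=a+\R w$. Being
irreducible, $h$ is therefore linear, with zero set $\ell$. It follows that
$|A\cap\ell|\geq|A|/m$. Also, at most $d$ of the lines $\ell+b$ are distinct, so $B$
is covered by at most $d$ lines parallel to $\ell$.

By symmetry, some line $\ell'$ contains at least $|B|/n>d$ points of $B$. Two of
these points lie on a common line parallel to $\ell$, so $\ell'$ is parallel to
$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Write $\delta=\delta(A,B)$. From (\ref{hypdelta}) and $k\geq4s^2-6s+3$, we get
\begin{equation}\label{large}
\delta>6s-7+\frac3s.
\end{equation}
We will also use (\ref{hyp1}) in the equivalent form
\begin{equation}\label{small}
|A+B|<k-1+(2s-2)\Big(\frac k{2s}-1\Big).
\end{equation}

Let $m=\alpha(A)$, $n=\alpha(B)$, $p=|A|/m$ and $q=|B|/n$. By symmetry, we may
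assume that $m\geq n$, and that $|A|\leq|B|$ if $m=n$. Take polynomials of degrees
$m$ and $n$ vanishing on $A$ and $B$, respectively. After a linear change of
coordinates, neither of their homogeneous parts of top degree vanishes at $(0,1)$,
so they contain $y^m$ and $y^n$. Put $A^*=S(A)$ and $B^*=S(B)$. By Lemma
\ref{standard}, these sets have sizes $|A|$ and $|B|$, have exactly $m$ and $n$
horizontal rows, contain $T_m$ and $T_n$, and satisfy $|A^*+B^*|\leq|A+B|$. In
particular, $\delta(A^*,B^*)\geq\delta$.

\medskip
\textbf{Case A:} $m\geq s$. We show that this cannot happen. Note that Lemma
\ref{gap} applies to the horizontal rows of $A^*$ and $B^*$.

If $m>n$, then $\frac12m(m+1)\leq|A|<sm$, so $m\leq2s-2$. Hence
$\delta<2s+2m-2\leq6s-6$. As $\delta$ is an integer, this contradicts
(\ref{large}).

If $m=n$, then $m(m+1)\leq k<2sm$, so again $m\leq2s-2$. Since
$m>k/(2s)>2s-3$, we have $m=2s-2$. Now $2|T_m|=4s^2-6s+2<k\leq2|B|$, so $B^*$
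properly contains $T_m$. Thus, for some $j$, the $j$-th row of $B^*$ from the
bottom has at least $m+2-j$ points. The bottom row of $A^*$ has at least $m$
points. Applying (\ref{cross}) to the pair $(B^*,A^*)$, we obtain
$$|A+B|\geq k-1+(m-1)(m+1-j)+(j-1)(m-1)=k-1+m(m-1).$$
This contradicts (\ref{small}), because $m=2s-2$ and $m>k/(2s)$.

\medskip
\textbf{Case B:} $m\leq s-1$. Both $|A|$ and $|B|$ are at least
$\frac12(k-s)\geq\frac12(s-1)(4s-3)$, so
\begin{equation}\label{long}
p,\,q\geq2s-\frac32>s.
\end{equation}
Moreover $p\leq q$. For $m=n$ this is our normalization, and for $m>n$ it follows
from $mp\leq nq+s\leq(n+1)q\leq mq$. Since $k/m\leq2p+s/m$, both cases of
(\ref{defect}) now give
$$\delta(A^*,B^*)\leq2p+2m-1+\frac sm.$$

Let $d=\alpha(A+B)$ and $e=d-2m+1$. By Lemma \ref{standard}, the set $S(A+B)$
contains both $A^*+B^*$ and $T_d$. The first has no points at height $2m-1$ or
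more. The second has $1+2+\cdots+e\geq2e-1$ such points, where the sum is empty if
$e\leq0$. Therefore $|A+B|\geq|A^*+B^*|+2e-1$, and so
$$\delta\leq2(p-d)+\Big(6m-2+\frac sm\Big).$$
The last bracket is convex in $m$. Its values at $m=1$ and $m=s-1$ are $s+4$ and
$6s-7+\frac1{s-1}$, and both are less than $6s-7+\frac3s$ for $s\geq2$. In view of
(\ref{large}), we conclude that $d<p\leq q$.

By Lemma \ref{lines} and (\ref{long}), there is a direction in which each of the
original sets $A$ and $B$ has a row with at least $2s-1$ points. Let $M$ be the
larger of their numbers of rows in this direction. One set has $M$ rows, and using
the long row of the other in (\ref{cross}) gives
$$|A+B|\geq k-1+(M-1)(2s-2).$$
By (\ref{small}), it follows that $M<k/(2s)$. If $M\geq s$, then Lemma \ref{gap},
applied to $(A,B)$ or $(B,A)$ in this direction, would give $M>k/(2s)$. Hence
$h_1(A,B)\leq M<s$.
\end{proof}

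\begin{proof}[Proof of Theorem \ref{main}(ii)]
We use induction on $|A|$. If $|A|=|B|+s$, then $k\geq4s^2-6s+3$, and the right
sides of (\ref{hyp1}) and (\ref{hyp2}) both equal $(4-\frac2s)|B|$, so (i) applies.

Suppose $|A|>|B|+s$. Let $a$ and $b$ be the lexicographically largest points of $A$
and $B$, and let $A'=A\setminus\{a\}$. Since $a+b\notin A'+B$, the pair $(A',B)$
also satisfies the hypotheses of (ii). So, in some direction, both $A'$ and $B$
have fewer than $s$ rows. We are done unless $A$ has exactly $s$ rows in this
direction. In that case, let $n<s$ be the number of rows of $B$. As
$|A|/s-1\geq|B|/s$, inequality (\ref{average}) gives
\begin{align*}
|A+B|&\geq|A|+\Big(1+\frac{n-1}s+\frac{s-1}n\Big)|B|-s\\
&=|A|+\Big(3-\frac2s+\frac{(s-n)(s-n-1)}{sn}\Big)|B|-s,
\end{align*}
contrary to (\ref{hyp2}).
\end{proof}

\end{document}
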